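# LP Gaps Imply Hardness for Every Strict CSP

Claude

*Autonomous unpublished manuscript*

**Abstract**

A strict constraint satisfaction problem (CSP) asks for a cheapest assignment that satisfies all of a given set of constraints. Kumar, Manokaran, Tulsiani and Vishnoi showed, under the Unique Games Conjecture, that for monotone constraints the integrality gap of a natural LP is a hardness factor. We remove the monotonicity assumption.

Consider any finite constraint language on $q$ labels, with arbitrary unary costs and lists. If it has no conservative near-unanimity polymorphism, constant-factor approximation is already known to be hard. For every other language, let $\alpha\in[1,\infty]$ be the gap of a fixed level of the Sherali–Adams LP. We prove that approximating the optimum within any factor below $\alpha^{1/d}$ is NP-hard, where $d\le q-1$ is the *depth* of the language. Hence, for every language, either the LP value is within a constant factor of the optimum, or no constant factor is achievable unless P = NP. For languages of depth one the LP is exactly optimal. These include the monotone languages, even with precedence constraints added.

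The hardness results rely on the recently announced proof of the Unique Games Conjecture.

## 1 Introduction

We study problems in which each variable takes one of finitely many labels, each label has a cost, and every constraint must be satisfied. Our question is how far linear programming determines their approximability.

**Vertex Cover and beyond.** The natural LP for VERTEX COVER has integrality gap 2. Khot and Regev [KR08] derived the matching hardness from the Unique Games Conjecture (UGC) [Kho02]. Kumar, Manokaran, Tulsiani and Vishnoi [KMTV09] explained the coincidence: for *monotone* constraints, which stay satisfied when a label is raised, every gap instance can be turned into a hardness reduction.

Their proof uses monotonicity in two essential places. Raising labels at random makes the local distributions of the LP connected, as the Invariance Principle requires. The top label also repairs the parts of the reduction where the Unique Games labeling is wrong. Neither device is available for a constraint such as $x\le y$ or $x\ne y$. For general constraints, even deciding which problems have constant-factor approximations has remained open [DHL25, KŽ26].

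### 1.1 Our Work

**Strict CSPs.** Fix a set $D$ of $q\ge2$ labels and a finite *language* $\Gamma$ of relations on $D$, each of arity at most $k$. An instance $\mathcal I$ of $\mathrm{MinCost}(\Gamma)$ has a set $V$ of variables and a set of constraints from $\Gamma$. Each variable $z$ has a list of allowed labels and a cost function $c_z:D\to\mathbb Q_{\ge0}$. A *solution* is an assignment $y\in D^V$ obeying all constraints and lists. We write $\mathsf{opt}(\mathcal I)$ for the least value of $\sum_z c_z(y_z)$ over solutions.

A *polymorphism* is an operation $f:D^m\to D$ that, applied coordinatewise, preserves every relation of $\Gamma$. Because lists are allowed, **we always require polymorphisms to be conservative**, that is, to return one of their arguments. A polymorphism of arity $m\ge3$ is *near-unanimity* (NU) if it returns $a$ whenever at least $m-1$ arguments equal $a$. DeHaan, Huang and Lee [DHL25] proved that if $\Gamma$ has no NU polymorphism, then $\mathrm{MinCost}(\Gamma)$ has no constant-factor approximation unless P = NP. We treat all remaining languages.

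A *congruence* of a set $B\subseteq D$ is an equivalence relation on $B$ preserved by all polymorphisms. It is *proper* if it has at least two classes. The *depth* of $\Gamma$ is the largest $d$ for which there are sets $B_1,\dots,B_d\subseteq D$ such that $|B_d|\ge2$ and each $B_{i+1}$ lies inside a class of a proper congruence of $B_i$. Thus $1\le d\le q-1$, and $d=1$ means that equality is the only proper congruence of any subset.

**The LP.** Suppose $\Gamma$ has an NU polymorphism of arity $m$, and fix any $t\ge\max(k,m)$. We use level $t$ of the Sherali–Adams relaxation [SA90]. For each $T\subseteq V$ with $|T|\le t$, it has a probability distribution $\mu_T$ on those assignments to $T$ that obey the lists and all constraints lying inside $T$.

$$
\begin{aligned}
\mathsf{lp}(\mathcal I)\ \stackrel{\rm def}{=}\quad&\text{minimize}&&\mathsf{val}(\mu)=\sum_{z\in V}\ \mathop{\mathbf E}_{a\sim\mu_z}c_z(a)\\
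&\text{subject to}&&\text{the marginal of }\mu_T\text{ on }T'\text{ is }\mu_{T'}\text{ whenever }T'\subseteq T.
\end{aligned}
$$

Figure 1: LP for $\mathrm{MinCost}(\Gamma)$

Let $\alpha(\Gamma)\in[1,\infty]$ be the supremum of $\mathsf{opt}(\mathcal I)/\mathsf{lp}(\mathcal I)$ over satisfiable instances with $\mathsf{lp}(\mathcal I)>0$. By Lemma 2.2 below, the LP is feasible exactly when $\mathcal I$ is satisfiable, and $\mathsf{lp}(\mathcal I)=0$ implies $\mathsf{opt}(\mathcal I)=0$. So the LP approximates the optimum value within the factor $\alpha(\Gamma)$ in polynomial time.

**Main Result.** All our hardness statements use the Unique Games Theorem of the preprint [OAI26]. A reader who prefers not to rely on it may read them as conditional on the UGC.

**Theorem 1.1.** *Let $\Gamma$ have an NU polymorphism and depth $d$. For every $\beta$ with $1\le\beta<\alpha(\Gamma)^{1/d}$ there is $c>0$ such that it is NP-hard to distinguish instances of $\mathrm{MinCost}(\Gamma)$ with optimum at most $c$ from those with optimum more than $\beta c$.*

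Together with [DHL25], this gives a dichotomy with no assumption on the language.

**Corollary 1.2.** *For every finite language $\Gamma$, one of the following holds.*

1. *$\Gamma$ has an NU polymorphism and $\alpha(\Gamma)<\infty$. Then the LP approximates the optimum value within a constant factor.*
2. *$\mathrm{MinCost}(\Gamma)$ has no polynomial-time constant-factor approximation unless P = NP.*

At depth one, Theorem 1.1 says that $\alpha(\Gamma)$ is the exact threshold. Here we also get the instance-by-instance form of [KMTV09].

**Theorem 1.3.** *Let $\Gamma$ have an NU polymorphism and depth one, let $\mathcal I$ be a satisfiable instance, and let $\delta>0$. It is NP-hard to distinguish instances $\mathcal J$ with $\mathsf{opt}(\mathcal J)\le\mathsf{lp}(\mathcal I)+\delta$ from those with $\mathsf{opt}(\mathcal J)\ge\mathsf{opt}(\mathcal I)-\delta$. This holds even when $\mathcal J$ uses only the relations and lists of $\mathcal I$, and nonnegative multiples of its cost functions.*

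**What is not proved.** The ideal statement is that $\alpha(\Gamma)$ is the threshold at every depth. We neither prove nor refute it for $d>1$, where we only place the threshold between $\alpha^{1/d}$ and $\alpha$. Also, the positive side of Corollary 1.2 concerns the optimum *value*. We do not give a polynomial-time algorithm that rounds the LP to a solution.

### 1.2 Overview and Techniques

As usual, we place a long-code table at each vertex of a Unique Games instance and impose the constraints of a gap instance across neighboring tables. This cannot be done for every pair of variables. If the gap instance forces two variables to be equal, imposing that across tables would force all tables to agree. We therefore group the variables into *clusters*, so that variables in different clusters carry no forced common information. Variables in one cluster always read the same table.

For completeness we need a substitute for the top label. We construct a sequence of maps that starts at a fixed solution, ends at the identity, and changes one cluster at a time. Near a wrongly labeled vertex, the tables pass along this sequence from a dictator to a constant.

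For soundness, the Invariance Principle shows that tables without influential coordinates give an LP solution in which the clusters may be chosen independently. We can then fix, at no expected cost, the piece of information shared by each cluster. This shrinks the list of each variable into a congruence class. The difficulty is that one variable may carry two such pieces of information. We show that both must then be ordered bits, and we force these bits to be integral by comparing many copies of the gap instance.

The reduction thus shows that one step of list shrinking is hard. After $d$ steps every list is a singleton, so one of the steps accounts for a $d$-th root of the gap.

### 1.3 Further Discussion and Related Work

**LP gaps and hardness.** Our long-code construction and the outline of its soundness analysis come from [KR08, Rag08, KMTV09]. For monotone constraints, [KMTV09] works with a weaker LP than ours. Its conference version [KMTV11] also treats a class of strict CSPs given an LP solution that satisfies a connectedness condition. We make no assumption on the LP solution. For problems with soft constraints, Ene, Vondrák and Wu [EVW13] proved a gap-to-hardness theorem whose positive side, like ours, concerns the LP value.

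**Minimum cost CSPs.** The Boolean case was classified in [KSTW01]. DeHaan, Huang and Lee [DHL25] classified languages containing all permutations, and showed that an NU polymorphism alone does not give a constant factor. The closest work is that of Kozik and Živný [KŽ26]. They prove a constant-factor dichotomy for languages with a *majority* polymorphism (NU of arity three) and leave the general case open. For those languages they also give a rounding algorithm and a combinatorial criterion, which our result does not supply. Theorem 1.1 covers every arity and bounds the best constant in terms of the LP gap.

**Borrowed ideas.** Lemma 4.1 is a relative of the dismantlability theorems for structures with an NU polymorphism; see [LZ97, BBDL19]. The pigeonhole argument in Lemma 3.2 is in the spirit of the sharp-threshold arguments of Dinur and Safra [DS05]. Lemmas 2.2 and 5.1 are standard, and we include their proofs.

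### 1.4 Rest of the paper

Section 2 reduces Theorems 1.1 and 1.3 to two intermediate statements. Section 3 derives the second of these from the first. Section 4 describes the dictatorship function, and Section 5 uses it to prove the first. The standard proofs are in Section 6.

## 2 Proof of Theorems 1.1 and 1.3

From now on, $\Gamma$ has an NU polymorphism $g$ of arity $m$, and $t\ge\max(k,m)$.

### 2.1 Preliminaries

A nonempty set $S\subseteq D^V$ is *invariant* if it is closed under all polymorphisms. The solution set of a satisfiable instance is invariant. Congruences of $S$ are defined as for subsets of $D$, and *maximal* means maximal among proper congruences. We write $S_T$ for the projection of $S$ to $T\subseteq V$, and $D_z$ for $S_{\{z\}}$. The congruence $\ker_T$ relates the members of $S$ that agree on $T$. We use two classical facts.

* **Definability** [Gei68, BKKR69]. For every invariant $S\subseteq D^V$ there are an instance over $\Gamma$ and a map from $V$ to its variables such that its solutions, read along this map, form exactly $S$. We can therefore impose "this tuple of variables lies in $S$" by attaching a copy of that instance with zero costs. This may identify variables, in which case their costs are added and their lists intersected.
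* **Distributivity** [Mit78]. Since there is an NU polymorphism, the congruences of every invariant set form a distributive lattice. The meet is intersection, and the join $\vee$ is the transitive closure of the union.

**Lemma 2.1.** *Let $\theta_1,\dots,\theta_n$ be congruences of an invariant set $S$, with $n\ge1$.*

1. *A maximal congruence that contains $\bigcap_i\theta_i$ contains some $\theta_i$.*
2. *Suppose no maximal congruence contains two of the $\theta_i$. Then any two members of $S$ are joined by a sequence whose consecutive terms are related by all but at most one of the $\theta_i$.*

*Proof.* If $\sigma\supseteq\bigcap_i\theta_i$, then $\sigma=\bigcap_i(\sigma\vee\theta_i)$. If $\sigma$ is maximal, each term is either $\sigma$ or $S^2$. Some term is therefore $\sigma$, which proves (1).

For (2), assume $n\ge2$ and put $\theta'_i=\bigcap_{j\ne i}\theta_j$. We must show that $\bigvee_i\theta_i'=S^2$. Otherwise this join lies in a maximal congruence $\sigma$. By (1), $\sigma$ contains some $\theta_j$. Applying (1) to $\theta'_j$ shows that it contains another, a contradiction. □

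**Lemma 2.2.** *Let $\mu$ be feasible for the LP of $\mathcal I$. Every assignment in the support of any $\mu_T$ extends to a solution of $\mathcal I$.*

The proof is in Section 6.1. Applying the lemma with the lists restricted to the supports of the $\mu_z$ shows that $\mathsf{lp}(\mathcal I)=0$ implies $\mathsf{opt}(\mathcal I)=0$.

A *local solution on $S$* is a family of distributions $\mu_T$ on $S_T$, for $|T|\le t$, with consistent marginals. When $S$ is the solution set of $\mathcal I$, Lemma 2.2 says that these are exactly the feasible points of the LP.

### 2.2 Decoupled Solutions and Refinements

Variables $z,z'$ are *linked* in $S$ if $S_{\{z,z'\}}$, viewed as a bipartite graph between $D_z$ and $D_{z'}$, is connected. Equivalently, $\ker_z\vee\ker_{z'}=S^2$, so that no maximal congruence contains both kernels. A *clustering* of $S$ is a partition of $V$ into *clusters* such that any two variables in different clusters are linked.

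**Definition 2.3.** A local solution $\lambda$ is *$\gamma$-decoupled* if, for every $T$ with $|T|\le t$ and every $b\in D^T\setminus S_T$, some cluster $C$ meeting $T$ has $\lambda_{T\cap C}(b|_{T\cap C})\le\gamma$. It is *decoupled* if this holds with $\gamma=0$. Given costs, $\mathsf{dec}(S)$ is the least value of a decoupled local solution.

In a decoupled solution, then, supported assignments from different clusters can be combined freely. The minimum exists because the condition is closed and every member of $S$ satisfies it.

**Theorem 2.4.** *Fix an invariant set $S$ with costs and a clustering, a local solution $\mu$ on $S$, and $\delta>0$. It is NP-hard to distinguish instances $\mathcal J$ of $\mathrm{MinCost}(\Gamma)$ with $\mathsf{opt}(\mathcal J)\le\mathsf{val}(\mu)+\delta$ from those with $\mathsf{opt}(\mathcal J)\ge\mathsf{dec}(S)-\delta$. If $S$ is the solution set of $\mathcal I$ and has the costs of $\mathcal I$, then $\mathcal J$ has the form stated in Theorem 1.3.*

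Let $\mathcal I$ be satisfiable, with solution set $S$. A *refinement* of $\mathcal I$ is a satisfiable instance obtained by replacing its lists with sets $L_z\subseteq D_z$, where $L_z$ lies inside a class of a proper congruence of $D_z$ whenever $|D_z|\ge2$. Refinements exist, since any one solution defines one. Put
$$\mathsf{next}(\mathcal I)=\min\{\mathsf{lp}(\mathcal I'):\mathcal I'\text{ is a refinement of }\mathcal I\}.$$

**Theorem 2.5.** *For every satisfiable $\mathcal I$ and every $\delta>0$, it is NP-hard to distinguish $\mathsf{opt}(\mathcal J)\le\mathsf{lp}(\mathcal I)+\delta$ from $\mathsf{opt}(\mathcal J)\ge\mathsf{next}(\mathcal I)-\delta$. If $\Gamma$ has depth one, then $\mathcal J$ has the form stated in Theorem 1.3.*

**Proof of Theorem 1.3.** At depth one, all lists of a refinement are singletons. Hence $\mathsf{next}(\mathcal I)=\mathsf{opt}(\mathcal I)$, and Theorem 2.5 applies. □

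**Proof of Theorem 1.1.** Choose a satisfiable $\mathcal I_0$ with $\mathsf{opt}(\mathcal I_0)>\beta^d\,\mathsf{lp}(\mathcal I_0)>0$. For $0\le i<d$, let $\mathcal I_{i+1}$ be a refinement of $\mathcal I_i$ attaining $\mathsf{next}(\mathcal I_i)$.

If a variable took two different labels among the solutions of $\mathcal I_d$, its sets $D_z$ in $\mathcal I_0,\dots,\mathcal I_d$ would show that the depth is at least $d+1$. So $\mathcal I_d$ has a unique solution, and Lemma 2.2 gives $\mathsf{lp}(\mathcal I_d)=\mathsf{opt}(\mathcal I_d)\ge\mathsf{opt}(\mathcal I_0)$.

It follows that $\mathsf{lp}(\mathcal I_{i+1})>\beta\,\mathsf{lp}(\mathcal I_i)$ for some $i$. Choose $\delta>0$ with $\mathsf{lp}(\mathcal I_{i+1})-\delta>\beta(\mathsf{lp}(\mathcal I_i)+\delta)$, and apply Theorem 2.5 to $\mathcal I_i$. □

## 3 The Rounding Step and its Optimality

In this section we derive Theorem 2.5 from Theorem 2.4. Let $S$ be the solution set of $\mathcal I$.

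**Sources.** Call each maximal congruence $\sigma$ of $S$ a *source*. A variable $z$ *sees* $\sigma$ if $\ker_z\subseteq\sigma$. In that case the $\sigma$-class of a solution $y$ is determined by $y_z$, and $\sigma$ induces a proper congruence of $D_z$.

Every variable with $|D_z|\ge2$ sees a source. By Lemma 2.1(1), every source is seen by some variable. A local solution induces a distribution on the classes of each source, and this does not depend on the variable used to read the class, because $t\ge2$.

A source is *shared* if some variable sees both it and another source. Let $\Sigma$ be the set of shared sources. At depth one, $\Sigma$ is empty, since $\ker_z$ is itself maximal whenever $|D_z|\ge2$.

**Lemma 3.1.** *A shared source $\sigma$ has exactly two classes. If they are named $0$ and $1$, the relation $\{(y,y')\in S^2: y/\sigma\le y'/\sigma\}$ is invariant.*

*Proof.* Suppose $z$ sees distinct sources $\sigma$ and $\sigma'$. The polymorphisms act on the quotients $A=S/\sigma$ and $A'=S/\sigma'$. Neither quotient has a proper congruence other than equality. Let
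$$G=\{(y/\sigma,\ y/\sigma'):y\in S\}\subseteq A\times A'.$$
This bipartite graph is connected, since $\sigma\vee\sigma'=S^2$. It is also a homomorphic image of $D_z$. As polymorphisms are conservative, *every subset of $G$ is closed under them*.

In particular, any map $\varphi:A\to A'$ whose graph lies in $G$ is a homomorphism. Its kernel is a congruence, so $\varphi$ is constant or injective.

Suppose $|A|\ge3$. By connectedness, some $b\in A'$ has two neighbors $a_1,a_2$. If a third element $a_3$ has a neighbor $b'\ne b$, send $a_1,a_2$ to $b$ and $a_3$ to $b'$. Otherwise, all other elements are adjacent only to $b$, and we may assume $a_1$ has a neighbor $b'\ne b$. Then send $a_1$ to $b'$ and everything else to $b$. Either choice extends to a map $\varphi$ that is neither constant nor injective, a contradiction.

Thus $|A|=2$, and likewise $|A'|=2$. Name the classes so that $G\supseteq\{00,01,11\}$. The closure of $\{00,11\}$ says that each polymorphism acts identically on $A$ and $A'$. The closure of $\{00,01,11\}$ then says that this action is monotone. Exchanging the names $0$ and $1$ only reverses the relation. □

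**The clusters.** For each source $\sigma\notin\Sigma$, let $V_\sigma$ be the set of variables that see it. These sets are disjoint. Let $V_0$ contain the remaining variables. A variable in $V_\sigma$ sees no other source, so it is linked to every variable outside $V_\sigma$. The nonempty sets among $V_0$ and the $V_\sigma$ therefore form a clustering of $S$.

**Many ordered copies.** Write $y\preceq y'$ if $y/\sigma\le y'/\sigma$ for every $\sigma\in\Sigma$. This relation is reflexive, transitive and invariant. For an integer $K>|\Sigma|$, define the invariant set
$$S^{(K)}=\{(y^1,\dots,y^K)\in S^K:y^1\preceq\dots\preceq y^K\}\subseteq D^{V\times[K]}.$$
Give the variable $(z,j)$ the cost $c_z/K$. Take as clusters the sets $C\times\{j\}$, where $C$ is a cluster of $S$.

We check that this is a clustering. The projection of $S^{(K)}$ to one copy is $S$, which handles two variables in the same copy. The projection to copies $j<j'$ is the relation $\preceq$. By Lemma 2.1(2), any two members of $S$ are joined by a sequence whose consecutive terms differ in at most one shared source, and so are comparable. (If $\Sigma=\emptyset$, all members are comparable.) Since $\preceq$ is reflexive, it is connected as a bipartite graph. Hence variables in different copies are linked.

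Say that a local solution *decides* a source if it gives one class of that source probability $1$.

**Lemma 3.2.** *There is a decoupled local solution $\lambda$ on $S$ that decides every shared source and satisfies*
$$\mathsf{val}(\lambda)\le\frac{K}{K-|\Sigma|}\,\mathsf{dec}(S^{(K)}).$$

*Proof.* Take a decoupled local solution on $S^{(K)}$ of least value. Its restrictions $\lambda^1,\dots,\lambda^K$ to the copies are decoupled local solutions on $S$. Their average value is $\mathsf{dec}(S^{(K)})$.

Suppose that neither $\lambda^j$ nor $\lambda^{j'}$ decides $\sigma\in\Sigma$, where $j<j'$. Let $z$ see $\sigma$. Then $\lambda^j_z$ supports a label of class $1$, and $\lambda^{j'}_z$ supports a label of class $0$. The variables $(z,j)$ and $(z,j')$ lie in different clusters, so this pair of labels extends to a member of $S^{(K)}$. This contradicts $y^j\preceq y^{j'}$.

So each shared source is undecided in at most one copy, and at least $K-|\Sigma|$ copies decide all of them. Costs are nonnegative, so the cheapest such copy satisfies the bound. □

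**Lemma 3.3.** *If a decoupled local solution $\lambda$ on $S$ decides every shared source, then $\mathsf{next}(\mathcal I)\le\mathsf{val}(\lambda)$.*

*Proof.* Independently for each source $\sigma\notin\Sigma$, draw a class $a_\sigma$ from the distribution induced by $\lambda$. Define
$$\lambda'_T=\lambda_{T\cap V_0}\times\prod_{\sigma\notin\Sigma:\ T\cap V_\sigma\ne\emptyset}\big(\lambda_{T\cap V_\sigma}\ \big|\ \text{the $\sigma$-class is }a_\sigma\big).$$
Any one variable of $V_\sigma$ determines the $\sigma$-class, so these distributions have consistent marginals. Since $\lambda$ is decoupled, $\lambda'_T$ is supported on $S_T$. Also $\mathbf E\,\lambda'_z=\lambda_z$ for every $z$. Fix an outcome with $\mathsf{val}(\lambda')\le\mathsf{val}(\lambda)$.

Now $\lambda'$ decides every source. So the support $L_z$ of $\lambda'_z$ lies in a class of a proper congruence of $D_z$ whenever $|D_z|\ge2$. Let $\mathcal I'$ be $\mathcal I$ with the lists $L_z$. Then $\lambda'$ is feasible for the LP of $\mathcal I'$, and $\mathcal I'$ is satisfiable by Lemma 2.2. It is a refinement with $\mathsf{lp}(\mathcal I')\le\mathsf{val}(\lambda)$. □

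**Proof of Theorem 2.5.** Let $\mu$ be an optimal LP solution for $\mathcal I$. Giving all copies of each variable the same label turns $\mu$ into a local solution on $S^{(K)}$ of value $\mathsf{lp}(\mathcal I)$. By Lemmas 3.2 and 3.3,
$$\mathsf{dec}(S^{(K)})\ge(1-|\Sigma|/K)\,\mathsf{next}(\mathcal I).$$
Choose $K$ so that the right side is at least $\mathsf{next}(\mathcal I)-\delta/2$, and apply Theorem 2.4 with $\delta/2$. At depth one we may take $K=1$, and then $S^{(K)}=S$. □

**Covering with precedence constraints.** Let $D=\{0,\dots,q-1\}$, and let $\Gamma$ consist of upward monotone relations together with $x\le y$. We verify that Theorem 1.3 applies.

Put $m=\max(k+1,3)$, and let $g$ return the second largest of its $m$ arguments, counted with multiplicity. Among $m$ tuples of length at most $k$, some tuple is coordinatewise at most their image under $g$. Hence every conservative monotone operation $f\ge g$ is a polymorphism. In particular, $g$ is an NU polymorphism. Another polymorphism is the operation $f_b$ that returns the maximum if its first argument is at least $b$, and returns $g$ otherwise.

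Suppose a congruence of $B\subseteq D$ identifies $a<b$, and let $e\in B$.

* If $e<b$, it identifies $f_b(a,e,\dots,e)=e$ with $f_b(b,e,\dots,e)=b$.
* If $e>b$, it identifies $f_b(a,a,\dots,a,e)=a$ with $f_b(b,a,\dots,a,e)=e$.

So the congruence is not proper, and the depth is one.

## 4 Dictatorship Function

Fix the data of Theorem 2.4, and let $C(z)$ denote the cluster of $z$. By mixing $\mu$ with a small multiple of the uniform distribution on $S$, we may assume that $\mu_T$ is rational and has support exactly $S_T$. This changes its value by an arbitrarily small amount.

### 4.1 From a Fixed Solution to the Identity

For a family $h=(h_z:D_z\to D_z)_{z\in V}$ and $y\in S$, write $h(y)=(h_z(y_z))_{z\in V}$.

**Lemma 4.1.** *There are families $h^0,\dots,h^N$, with $N\ge1$, such that:*

1. *each $h^\ell$ maps $S$ into $S$;*
2. *every $h^0_z$ is constant, and every $h^N_z$ is the identity;*
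3. *for each $\ell<N$, the families $h^\ell$ and $h^{\ell+1}$ agree outside a single cluster.*

*Proof.* Regard a family as a tuple over $D$ indexed by the pairs $(z,a)$ with $a\in D_z$. For $y\in S$, let $\bar y$ be the constant family $\bar y_z(a)=y_z$. Let $H$ be the smallest invariant set containing the identity family and all the $\bar y$. These generators map $S$ into $S$, and polymorphisms preserve that property. So every member of $H$ has it.

Let $\theta_{z,a}$ be the congruence of $H$ given by agreement at $(z,a)$. For a cluster $C$, put $\theta_C=\bigcap_{z\in C,\,a\in D_z}\theta_{z,a}$. By Lemma 2.1(2), it suffices to show that no maximal congruence $\sigma$ of $H$ contains $\theta_C$ and $\theta_{C'}$ for distinct clusters $C,C'$.

Suppose one does. By Lemma 2.1(1), it contains some $\theta_{z,a}$ and some $\theta_{z',a'}$ with $z\in C$ and $z'\in C'$. The pullback of $\sigma$ under $y\mapsto\bar y$ is a congruence of $S$ containing $\ker_z$ and $\ker_{z'}$. As $z$ and $z'$ are linked, all the $\bar y$ lie in one class of $\sigma$.

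The identity family lies in that class too, since it agrees at $(z,a)$ with any $\bar y$ having $y_z=a$. Polymorphisms are idempotent, so the class is invariant. It contains all the generators and therefore equals $H$. This contradicts the properness of $\sigma$. □

### 4.2 Correlated Spaces

Let $F:\Omega^R\to[0,1]$ be a function on a finite product probability space. Let $F^\kappa(x)$ be the expectation of $F$ after each coordinate of $x$ is independently resampled with probability $\kappa$. Define
$$\mathrm{Inf}^\kappa_i(F)=\mathbf E\big[\mathbf{Var}_{x_i}F^\kappa(x)\big].$$
This quantity is convex in $F$, nonincreasing in $\kappa$, and at most $1$. Moreover, $\sum_i\mathrm{Inf}^\kappa_i(F)\le1/\kappa$.

**Theorem 4.2** (Mossel [Mos10]). *Let $\nu$ be a distribution on a finite set $\Omega_1\times\dots\times\Omega_s$, whose marginals have full support. Suppose that, for every split of $[s]$ into two nonempty parts, the bipartite graph formed by the support of $\nu$ is connected. Then for every $\gamma>0$ there are $\kappa,\tau>0$ with the following property. For every $R$, if the functions $F_j:\Omega_j^R\to[0,1]$ have mean at least $\gamma$ and satisfy $\mathrm{Inf}_i^\kappa(F_j)\le\tau$ for all $i,j$, then $\mathbf E_{\nu^R}\prod_jF_j>0$.*

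This form combines three results of [Mos10]. By Lemma 2.9 there, connectedness makes all the correlations less than $1$. By Lemma 6.2, replacing each $F_j$ with $F_j^\kappa$ changes the expected product arbitrarily little when $\kappa$ is small. Theorem 1.14 then bounds the expected product of the $F_j^\kappa$ below by a positive constant independent of $\kappa$, once $\tau$ is small.

### 4.3 Description and Properties of the Dictatorship Function

A *table* is a family of functions $f=(f_z:D_z^R\to D_z)_{z\in V}$. Its cost is
$$\mathsf{cost}(f)=\sum_{z\in V}\ \mathop{\mathbf E}_{x\sim\mu_z^R}c_z(f_z(x)).$$
For $X\in S^R$, let $X_z\in D_z^R$ be the list of its $z$-coordinates. A finite collection of tables $(f^j)_j$ is *compatible* if
$$\big(f_z^{\,j(C(z))}(X_z)\big)_{z\in V}\in S\tag{1}$$
for every $X\in S^R$ and every choice of one index $j(C)$ for each cluster $C$.

**Lemma 4.3** (Completeness). *Let $f^j_z(x)=h_z^{\ell_j}(x_{i_j})$. Suppose any two of the levels $\ell_j$ differ by at most one, and there is $i\in[R]$ with $i_j=i$ whenever $\ell_j>0$. Then the tables are compatible. Each table with $\ell_j=N$ has cost $\mathsf{val}(\mu)$.*

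*Proof.* Since $h^0$ is constant, we may assume that every $i_j$ equals $i$. Let $y\in S$ be the $i$-th member of $X$. All levels lie in some set $\{\ell,\ell+1\}$, and $h^\ell,h^{\ell+1}$ agree outside one cluster. So the tuple in (1) is $h^\ell(y)$ or $h^{\ell+1}(y)$, and both lie in $S$. The claim about cost holds because $h^N$ is the identity. □

Let $T$ be a nonempty subset of a single cluster, with $|T|\le t$, and let $b\in S_T$. For a table $f$, define $F^f_{T,b}:S_T^R\to\{0,1\}$ to be the indicator that $f_z(x_z)=b_z$ for all $z\in T$. For a collection of tables, let $F_{T,b}$ be the average of these indicators. The collection is *$(\kappa,\tau)$-pseudo-random* if $\mathrm{Inf}^\kappa_i(F_{T,b})\le\tau$ under $\mu_T^R$, for all such $T,b$ and all $i$.

**Theorem 4.4** (Soundness). *For every $\delta>0$ there are $\kappa,\tau>0$, independent of $R$ and of the number of tables, such that every compatible $(\kappa,\tau)$-pseudo-random collection has average cost at least $\mathsf{dec}(S)-\delta$.*

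*Proof.* The sets of $\gamma$-decoupled local solutions are compact and decrease, as $\gamma\to0$, to the set of decoupled ones. Choose $\gamma>0$ so that every $\gamma$-decoupled solution has value at least $\mathsf{dec}(S)-\delta$.

For any $T$ with $|T|\le t$, draw $x\sim\mu_T^R$, and draw an independent uniform index $j(C)$ for each cluster. Let $\lambda_T$ be the distribution of
$$\big(f_z^{\,j(C(z))}(x_z)\big)_{z\in T}.$$
These distributions have consistent marginals. Every $x\in S_T^R$ extends to some $X\in S^R$, so compatibility shows that $\lambda_T$ is supported on $S_T$. Thus $\lambda$ is a local solution, and its value is the average cost of the tables. It remains to show that $\lambda$ is $\gamma$-decoupled.

Let $T_1,\dots,T_s$ be the nonempty intersections of $T$ with the clusters. Suppose that $b\notin S_T$ but $\lambda_{T_j}(b|_{T_j})>\gamma$ for all $j$. Then $s\ge2$, and each $F_j=F_{T_j,\,b|_{T_j}}$ has mean more than $\gamma$. On the other hand,
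$$\mathop{\mathbf E}_{x\sim\mu_T^R}\prod_jF_j(x|_{T_j})=\lambda_T(b)=0.$$

View $\mu_T$ as a distribution on $S_{T_1}\times\dots\times S_{T_s}$. Split these factors into two nonempty groups, with variable sets $T'$ and $T''$. If the support graph were disconnected, some maximal congruence of $S$ would contain both $\ker_{T'}$ and $\ker_{T''}$. By Lemma 2.1(1), it would contain $\ker_z$ and $\ker_{z'}$ for variables in different clusters, which is impossible.

So Theorem 4.2 applies. Taking $\kappa,\tau$ small enough for all of the finitely many sets $T$ gives a contradiction. □

## 5 The Reduction

We now prove Theorem 2.4. A UNIQUE GAMES instance is a bipartite multigraph $(U,W,E)$ with a permutation $\pi_e$ of $[R]$ on each edge. A labeling $\Lambda$ satisfies $e=(u,w)$ if $\Lambda(u)=\pi_e(\Lambda(w))$. The *value* is the largest fraction of edges that a labeling satisfies.

In this standard form, the Unique Games Theorem [OAI26] states that for all $\varepsilon,\zeta\in(0,1/2)$ there is $R$ such that distinguishing value at least $1-\varepsilon$ from value at most $\zeta$ is NP-hard. We need degrees that do not depend on $\varepsilon$.

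**Lemma 5.1.** *For every $\zeta>0$ there is $\Delta$ such that, for every $\varepsilon>0$, this hardness holds for some $R$ on biregular instances with all degrees at most $\Delta$.*

The proof is in Section 6.2.

**Output Instance.** Given such a game, construct $\mathcal J$ as follows.

1. *Variables.* There is a variable $(u,z,x)$ for each $u\in U$, $z\in V$ and $x\in D_z^R$.
2. *Costs.* The cost function of $(u,z,x)$ is $|U|^{-1}\mu_z^R(x)\,c_z$.
3. *Constraints.* For an edge $e$ and a string $x$, define $x^e$ by $x^e_{\pi_e(i)}=x_i$. For each $w\in W$, each $X\in S^R$, and each choice of an edge $e_C=(u_C,w)$ for every cluster $C$, require that the tuple of variables
$$\big(\,(u_{C(z)},\ z,\ X_z^{e_{C(z)}})\,\big)_{z\in V}$$
take a value in $S$.

We impose these requirements using definability. If $S$ is the solution set of $\mathcal I$, we use copies of $\mathcal I$ itself, which gives the form stated in Theorem 1.3. The construction takes polynomial time.

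Every variable $(u,z,x)$ occurs in some requirement, so it must take a label in $D_z$. A solution of $\mathcal J$ thus gives a table $f^u$ for each $u\in U$, and its cost is $\mathbf E_u\,\mathsf{cost}(f^u)$. For $e=(u,w)$, define $f^e_z(x)=f^u_z(x^e)$. This table has the same cost as $f^u$. The constraints say exactly that, for every $w$, the collection $(f^e)_{e\ni w}$ is compatible.

**Completeness.** Let $\Lambda$ satisfy a $1-\varepsilon$ fraction of the edges. Call $u\in U$ *bad* if it meets a violated edge. There are at most $\varepsilon\Delta|U|$ bad vertices.

Make two vertices of $U$ adjacent if they have a common neighbor in $W$. Let $\ell(u)$ be the minimum of $N$ and the distance from $u$ to the set of bad vertices. Define
$$f^u_z(x)=h_z^{\ell(u)}(x_{\Lambda(u)}).$$
The levels of any two neighbors of $w$ differ by at most one. If $\ell(u)>0$, then $e=(u,w)$ is satisfied, so $f^e_z(x)=h_z^{\ell(u)}(x_{\Lambda(w)})$. By Lemma 4.3, these tables give a solution of $\mathcal J$.

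A ball of radius one in $U$ has at most $\Delta^2$ vertices. So at most an $\varepsilon\Delta^{2N}$ fraction of $U$ has level less than $N$. With $M=\sum_z\max_ac_z(a)$, we obtain
$$\mathsf{opt}(\mathcal J)\le\mathsf{val}(\mu)+\varepsilon\Delta^{2N}M.\tag{2}$$

**Soundness.** Suppose the game has value at most $\zeta$, and take any solution of $\mathcal J$. Let $\kappa,\tau$ be given by Theorem 4.4 for $\delta/2$. Let $Q$ be the number of pairs $(T,b)$ in the definition of pseudo-randomness. Let $p$ be the fraction of $w\in W$ whose collection is not $(\kappa,\tau)$-pseudo-random.

For each such $w$, choose $T,b,i$ with $\mathrm{Inf}^\kappa_i(F_{T,b})>\tau$, and give $w$ the label $i$. By convexity, at least a $\tau/2$ fraction of the edges $e=(u,w)$ satisfy
$$\mathrm{Inf}^\kappa_{\pi_e(i)}\big(F^{f^u}_{T,b}\big)\ge\tau/2.$$
For each $u$, at most $2Q/(\kappa\tau)$ coordinates have influence at least $\tau/2$ on one of the functions $F^{f^u}_{T,b}$. Label $u$ by a uniformly random such coordinate, and label all remaining vertices arbitrarily. The expected fraction of satisfied edges is at least $p\kappa\tau^2/(4Q)$. Hence $p\le4Q\zeta/(\kappa\tau^2)$.

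By biregularity, the cost of the solution is the mean, over $w$, of the average cost of the collection at $w$. Costs are nonnegative and $\mathsf{dec}(S)\le M$. Theorem 4.4 therefore gives
$$\mathsf{opt}(\mathcal J)\ge\mathsf{dec}(S)-\frac\delta2-\frac{4QM\zeta}{\kappa\tau^2}.\tag{3}$$

**Choice of Parameters and Proof of Theorem 2.4.** First perturb $\mu$ as in Section 4, changing its value by at most $\delta/2$. This fixes $N,\kappa,\tau$ and $Q$. Choose $\zeta$ so that the last term of (3) is at most $\delta/2$, and take $\Delta$ from Lemma 5.1. Then choose $\varepsilon$ so that the last term of (2) is at most $\delta/2$. Finally, take $R$ from Lemma 5.1. Inequalities (2) and (3) prove the theorem. □

## 6 Appendix

### 6.1 Proof of Lemma 2.2

This is the local-to-global argument of [FV98, JCC98]. Let $P_T$ be the closure of the support of $\mu_T$ under $g$. Its members obey the lists and constraints inside $T$. For $T'\subseteq T$, the projection of $P_T$ to $T'$ is $P_{T'}$.

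Call an assignment $b$ to $Y\subseteq V$ *good* if $b|_T\in P_T$ for every $T\subseteq Y$ with $|T|\le t$. Assignments in the support of $\mu_T$ are good. A good assignment to $V$ is a solution, since $t\ge k$. It therefore suffices to show, by induction on $|Y|$, that a good assignment $b$ has a good extension to any further variable $z$.

If $|Y|<t$, extend $b$ to a member of $P_{Y\cup\{z\}}$. Otherwise choose distinct $w_1,\dots,w_m\in Y$. By induction, the restriction of $b$ to $Y\setminus\{w_i\}$ has a good extension giving $z$ some label $a_i$. Give $z$ the label $g(a_1,\dots,a_m)$.

Consider $T\subseteq Y\cup\{z\}$ with $z\in T$ and $|T|\le t$. For each $i$, restrict the $i$-th extension to $T\setminus\{w_i\}$ and extend it to a member of $P_T$. At each variable of $T$ other than $z$, at most one of these $m$ tuples differs from $b$. Applying $g$ to them therefore yields the new assignment restricted to $T$, which consequently lies in $P_T$. □

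### 6.2 Proof of Lemma 5.1

We use the expander degree reduction of Moshkovitz and Raz [MR10]. For every $\xi>0$ there is $\Delta_0$ such that, for every $n$, one can efficiently construct a $\Delta_0$-regular multigraph on $n$ vertices whose nontrivial normalized eigenvalues have absolute value at most $\xi$.

For each $w\in W$, place such a graph on the set of edges at $w$. Replace $w$ by one copy $w_j$ for each vertex $j$ of this graph, and let $w_j$ inherit the $\Delta_0$ edges adjacent to $j$. Each old edge now appears $\Delta_0$ times, so the value does not decrease.

Suppose the old value is at most $\zeta_0$, and fix a labeling of $U$. Let $p_{w,a}$ be the fraction of edges at $w$ that are satisfied when $w$ gets the label $a$. Define $p_{w_j,a}$ in the same way. Since $\sum_ap_{w,a}=1$, the eigenvalue bound gives
$$\mathop{\mathbf E}_j\ \max_a p_{w_j,a}^2\ \le\ \sum_a\mathop{\mathbf E}_j\,p_{w_j,a}^2\ \le\ \sum_a\big(p_{w,a}^2+\xi^2p_{w,a}\big)\ \le\ \max_ap_{w,a}+\xi^2.$$
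Average over $w$ in proportion to its degree and apply Cauchy–Schwarz. The new value is at most $\sqrt{\zeta_0+\xi^2}$.

The constraints are permutations, so we can repeat the operation with the two sides exchanged. The resulting game is biregular, with degrees $\Delta_0$ and $\Delta_0^2$. Its value is at most $\zeta$ if $\zeta_0$ and $\xi$ are small enough in terms of $\zeta$ alone. In particular, $\Delta=\Delta_0^2$ does not depend on $\varepsilon$ or $R$. □
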